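\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\oV}{\mathscr V}
\newcommand{\pp}{\mathsf p}
\newcommand{\e}{\varepsilon}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[$p$-ellipticity and regularity]{$p$-ellipticity and the regularity of isotropic elliptic systems with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems $\div(\gamma\nabla u)=\div f$, where $\gamma$ is a measurable complex matrix acting on the components of $u$. For unitary $\gamma$, in particular for complex conductivities of modulus one, we show that $p$-ellipticity controls the regularity of solutions. First, the $L^p$ estimate for $\nabla u$ holds up to a universal fraction of the $p$-ellipticity exponent, on every convex set and independently of the dimension and the number of equations. This is optimal up to that fraction. For phases of size $\theta$ it gives exponents of order $\theta^{-2}$, whereas the sharp norm of the Beurling--Ahlfors transform gives order $\theta^{-1}$. Second, for every $n\ge3$ we find the exact exponent $p_n$ beyond which $p$-ellipticity forces H\"older continuity. One has $p_3=2.989\ldots$ and $p_n\sim2\sqrt n$. Both theorems extend to all elliptic $\gamma$.
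\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The notion of {\it $p$-ellipticity} was designed to estimate solutions of equations with complex coefficients in $L^p$. This paper asks whether it also controls their gradients and their continuity. We first recall the notion.

\subsection{The concept of $p$-ellipticity for systems}

Let $\Omega\subseteq\R^n$ be open, $n\ge2$. Denote by $\C^m_n$ the space of complex $m\times n$ matrices $\xi$, with columns $\xi_1,\dots,\xi_n$. For a bounded measurable tensor $A(x):\C^m_n\to\C^m_n$, Carbonaro and Dragi\v cevi\'c \cite{CD26} define
$$
\Delta_p(A)=\operatorname*{ess\,inf}_{x\in\Omega}\ \min_{|\xi|=|\omega|=1}\Re\sk{A(x)\xi}{\xi+(1-2/p)R_\omega\xi}.
$$
Here $\omega\in\C^m$, and the reflection $R_\omega\eta=2\Re\sk{\eta}{\omega}\omega-\eta$ is applied to each column. The tensor is {\it $p$-elliptic} if $\Delta_p(A)>0$, and {\it elliptic} if $\lambda(A):=\Delta_2(A)>0$. The scalar condition comes from \cite{CM,CD20,DP}, and an equivalent condition for systems from \cite{DLP}.

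It is proved in \cite{CD26} that $p$-ellipticity makes the semigroup associated with $L_A=-\div A\nabla$ contractive on $L^p$. In general nothing similar holds for gradients. Real scalar equations are $p$-elliptic for all $p$, yet the gradient estimate may fail for any given $p\ne2$ \cite{Me}.

\subsection{The main goal}

We consider {\it isotropic} tensors, $(A(x)\xi)_j=\gamma(x)\xi_j$ with $\gamma(x)\in\C^{m\times m}$, and identify $A$ with $\gamma$. For $m=1$ this is the equation of complex conductivity. If $\gamma$ is elliptic, put
$$
t(\gamma)=\sqrt{\lambda(\gamma)\lambda(\gamma^{-1})}\in(0,1],\qquad \pp(\gamma)=\frac2{1-t(\gamma)}\in(2,\infty].
$$
Write $p^*=\max\{p,p/(p-1)\}$. By Lemma \ref{l:alg} below,
\begin{center}
{\it a unitary $\gamma$ is $p$-elliptic if and only if $p^*<\pp(\gamma)$.}
\end{center}
The model case is $\gamma=e^{i\vartheta(x)}$ with $\|\vartheta\|_\infty=\theta<\pi/2$, where $\pp(\gamma)=2/(1-\cos\theta)$. The rotation tensors $V_\vartheta$ of \cite{CD26} are also unitary and isotropic. For other $\gamma$, the number $\pp(\gamma)$ also accounts for the oscillation of the modulus.

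Let $T_\gamma f=\nabla u$, where $u$ is the energy solution of $\div(\gamma\nabla u)=\div f$ under either Dirichlet or Neumann conditions; see Section \ref{s:not}.

\begin{theorem}\label{t:grad}
Let $\Omega\subseteq\R^n$ be a nonempty convex open set, possibly $\R^n$, and let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $\gamma$ is elliptic and
$$
p^*-2\le\frac{\pp(\gamma)-2}{50},
$$
then $\|T_\gamma f\|_p\le C\|f\|_p$ for $f\in L^2\cap L^p$. The constant depends only on $p$, $\lambda(\gamma)$ and $\lambda(\gamma^{-1})$.
\item[(b)] Let $w\in\C\setminus\{1\}$, $|w|\le1$, $\Re w>0$. There is a scalar $\gamma$ taking exactly the values $w$ and $1/w$ such that $T_\gamma$ is unbounded on $L^p$ whenever $p^*-2\ge2\pi(\pp(\gamma)-2)$. If $|w|=1$, it is unbounded whenever $\gamma$ is not $p$-elliptic.
\end{enumerate}
\end{theorem}

Any two distinct nonzero conductivities whose ratio is not negative are a constant multiple of such a pair $w,1/w$. Let $p_{\rm crit}$ be the critical exponent for the worst arrangement of the two phases. Theorem \ref{t:grad} says that $p_{\rm crit}-2$ is comparable to $\Re w/(1-\Re w)$, with absolute constants, in every dimension.

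For the second result let $n\ge3$ and $\delta=(n-2)^2/(n-1)$. Define $p_n=2/(1-t_n)$, where
\begin{equation}\label{e:tn}
t_n=\begin{cases}
\frac12\big(2+\delta-\sqrt{4+\delta^2}\big)^{1/2}, & 3\le n\le6,\\[3pt]
\dfrac{1+b}{(3+b)\sqrt b}\quad\text{with } b=\dfrac{\sqrt{1801}-37}{12}, & n=7,\\[9pt]
(\sqrt{1+\delta}-1)/\sqrt\delta, & n\ge8.
\end{cases}
\end{equation}
Thus $p_3,\dots,p_8$ are approximately $2.99$, $3.86$, $4.51$, $4.96$, $5.34$, $5.75$, and $p_n\sim2\sqrt n$.

\begin{theorem}\label{t:holder}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] If $\gamma$ is elliptic and $\pp(\gamma)>p_n$, then every $H^1_{\rm loc}$ solution of $\div(\gamma\nabla u)=0$ is locally H\"older continuous. More precisely, for concentric balls $B_r\subset B_R\Subset\Omega$,
\begin{equation}\label{e:morrey}
\int_{B_r}|\nabla u|^2\le C\Big(\frac rR\Big)^{n-2+2\alpha}\int_{B_R}|\nabla u|^2,
\end{equation}
where $C,\alpha>0$ depend only on $n$ and $\pp(\gamma)$.
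\item[(b)] If $2\le p<p_n$, then for some $m$ there is a unitary $p$-elliptic $\gamma$ on $\R^n$ with an $H^1_{\rm loc}$ solution that is not locally bounded.
\end{enumerate}
\end{theorem}

We do not determine the best value of the factor $50$. Also, the examples in Theorem \ref{t:holder}(b) are systems, so the threshold for $m=1$ might be lower than $p_n$.

\subsection{Comparison with earlier results}

For real conductivities in the plane, the sharp gradient exponent follows from Astala's theorem \cite{As}; see \cite{LN,Fa,NPP}. For complex coefficients and systems, the explicit results we know of treat $L_A$ as a perturbation of the Laplacian, as in Iwaniec--Sbordone \cite{IS} and B\"ohnlein--Egert \cite{BE}. The best possible input for a Neumann series is the norm $p^*-1$ of the Beurling--Ahlfors transform. This value was conjectured by Iwaniec and recently proved by Agazzi et al.\ \cite{A+}, who also announce versions in higher dimensions. Even that input yields only
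$$
p^*<1+\sqrt{\pp(\gamma)-1},
$$
which in the model case reads $p^*<1+\cot(\theta/2)$. Theorem \ref{t:grad} removes the square root. For the role of the gradient exponent in boundary value problems see \cite{ABE}.

For general systems, continuity fails by De Giorgi's example \cite{DG}. The sharp condition in terms of the distance to the identity is due to Koshelev \cite{Ko}; see also \cite{BE}. In the model case it reads $(1+\delta)\sin^2\theta<1$. This requires $\pp(\gamma)$ of size $4n$, where Theorem \ref{t:holder} requires $2\sqrt n$. In $\R^3$ the admissible phase grows from about $54.7^\circ$ to about $70.7^\circ$.

Our main new tool is a compensated Calder\'on--Zygmund inequality, Theorem \ref{t:comp}. If a gradient $E$ and a divergence-free field $J$ have the same Gram matrix at every point, it gives $\|E\|_p\le C\sqrt p\,\|E-J\|_p$ for $p>4$. Without that hypothesis the best constant grows like $p$.

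\subsection{Organization of the paper}
\begin{itemize}
\item Part 1 fixes the notation and collects auxiliary results.
\item Part 2 proves the compensated inequality and the two theorems, ending with the examples.
\item Part 3 briefly explains why isotropy should help.
\item Part 4 applies the theorems to semigroups.
\end{itemize}

\part{Preliminaries}

\section{Notation}\label{s:not}

\subsection{Fields and projections}
The symbol $|\cdot|$ denotes Euclidean and Hilbert--Schmidt norms. In Sections \ref{s:aux}--\ref{s:grad} we identify $\C^m$ with $\R^{2m}$. Then $\xi^T\xi=[\Re\sk{\xi_j}{\xi_k}]_{j,k}$ is the $n\times n$ {\it Gram matrix} of $\xi$, and
\begin{equation}\label{e:gram}
|\xi^T\xi-\eta^T\eta|\le|\xi+\eta|\,|\xi-\eta|.
\end{equation}

Let $\oV$ be $H^1_0(\Omega;\C^m)$ in the Dirichlet case and $H^1(\Omega;\C^m)$ in the Neumann case. Let $\cG$ be the closure of $\nabla\oV$ in $L^2$, let $P$ be the orthogonal projection onto $\cG$, and put $S=2P-I$. By the Lax--Milgram lemma there is a unique $E\in\cG$ with $\gamma E-f\in\cG^\perp$. We set $T_\gamma f=E$. Clearly $T_\gamma^*=T_{\gamma^*}$.

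If $\Omega$ is bounded and smooth, it is classical that $P$ is bounded on $L^q$, $1<q<\infty$, and preserves $C^\infty(\overline\Omega)$.

\subsection{Isotropic tensors}
For $0<t\le1$, let $\cK_t$ be the set of matrices $\gamma$ such that
\begin{equation}\label{e:K}
\Re\sk{\gamma\eta}{\eta}\ge t\max\{|\eta|^2,|\gamma\eta|^2\}\qquad\forall\eta\in\C^m.
\end{equation}
This says that $\lambda(\gamma)\ge t$ and $\lambda(\gamma^{-1})\ge t$. The set $\cK_t$ is convex, contains $I$ and is closed under adjoints. After multiplication by a positive constant, an elliptic $\gamma$ takes values in $\cK_t$ with $t=t(\gamma)$. We assume this normalization throughout.

\begin{lemma}\label{l:alg}
If $\phi\in\R$ and $|1-2/p|+|\phi|<t(\gamma)$, then $e^{i\phi}\gamma$ is $p$-elliptic. If $\gamma$ is unitary, then $\Delta_p(\gamma)=t(\gamma)-|1-2/p|$.
\end{lemma}

\begin{proof}
By \eqref{e:K}, $\Re\sk{\gamma\xi}{\xi}\ge t|\gamma\xi||\xi|$ and $|\gamma\xi|\ge t|\xi|$. Since $R_\omega$ is an isometry,
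$$
\Re\sk{e^{i\phi}\gamma\xi}{\xi+(1-2/p)R_\omega\xi}\ge(t-|\phi|-|1-2/p|)\,|\gamma\xi||\xi|.
$$
This gives the first assertion and ``$\ge$'' in the second.

For unit vectors $\eta,\eta'$ we have $R_\omega\eta=\eta'$ with $\omega=(\eta+\eta')/|\eta+\eta'|$, or with $\omega=i\eta$ if $\eta'=-\eta$. For unitary $\gamma$, take $\xi$ with a single nonzero column $\eta$, and take $\eta'=\pm\gamma\eta$. This gives ``$\le$'', since $t(\gamma)=\lambda(\gamma)$.
\end{proof}

\section{Auxiliary results}\label{s:aux}

In this section and the next, $\Omega$ is bounded, smooth and convex, with outer normal $\nu$.

\subsection{Consequences of convexity}
Let $v$ be an $H^1$ vector field which is either everywhere tangent or everywhere normal on $\partial\Omega$. Gaffney's identity \cite[Theorem 3.1.1.1]{Gr} states that
\begin{equation}\label{e:gaff}
\int_\Omega(\div v)^2+\sum_{j<k}(\partial_jv_k-\partial_kv_j)^2=\int_\Omega|\nabla v|^2+\int_{\partial\Omega}B(v,v).
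\end{equation}
Here $B(v,v)$ equals ${\rm II}(v,v)$ or $(\operatorname{tr}{\rm II})|v|^2$, respectively, and ${\rm II}\ge0$ is the second fundamental form.

Call a function $v$ {\it admissible} if $v\in C^1(\overline\Omega)\cap H^2(\Omega)$, $v\ge0$ and $\partial_\nu v=0$. The second inequality below is of Lions--Villani type \cite{LV}.

\begin{lemma}\label{l:adm}
If $v$ is admissible, then
$$
\|D^2v\|_2\le\|\Delta v\|_2\qquad\text{and}\qquad\big\||\nabla v|^2/v\big\|_{L^2(\{v>0\})}\le3\|\Delta v\|_2 .
$$
\end{lemma}

\begin{proof}
For the first inequality apply \eqref{e:gaff} to $\nabla v$. For the second, integrate by parts:
$$
\int\frac{|\nabla v|^4}{(v+\e)^2}=\int\frac{\div(|\nabla v|^2\nabla v)}{v+\e}\le\int\frac{|\nabla v|^2}{v+\e}\big(|\Delta v|+2|D^2v|\big).
$$
Now use the Cauchy--Schwarz inequality and let $\e\to0$.
\end{proof}

\subsection{An obstacle problem}
We use partial balayage in place of the Calder\'on--Zygmund decomposition, an idea due to Ouyang, Spector and Stockdale \cite{OSS}. There are two settings.
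\begin{itemize}
\item[(S)] The unknown $v\in H^1(\Omega)$ is real, and $\mathfrak a(v,v)=\int|\nabla v|^2$.
\item[(V)] The unknown $v\in H^1$ has values in real $2m\times n$ matrices. On $\partial\Omega$ its rows are tangent in the Neumann case and normal in the Dirichlet case. The form $\mathfrak a(v,v)$ is the sum of \eqref{e:gaff} over the rows.
\end{itemize}
The associated operators are the Neumann Laplacian and the Hodge Laplacian. For both, weak solutions with bounded data lie in $W^{2,q}$ for all $q<\infty$ and satisfy the natural boundary conditions \cite{Gr,Sc}. In (V) these are $\sum_k\nu_k(\partial_kv_j-\partial_jv_k)=0$ in the Neumann case and $\div v=0$ in the Dirichlet case. In either case $\nabla\div v\in\cG$ and $\Delta v-\nabla\div v\in\cG^\perp$, so
\begin{equation}\label{e:local}
S\Delta v=2\nabla\div v-\Delta v.
\end{equation}

\begin{lemma}\label{l:obst}
Let $F\in C^\infty(\overline\Omega)$ and $s>0$. In {\rm(S)} assume that $F\ge0$ and that $s$ exceeds the mean of $F$. Then there is $v\in C^1(\overline\Omega)\cap H^2$ in the domain of the Laplacian such that, with $O=\{v\ne0\}$ and $h=-\Delta v$,
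\begin{enumerate}
\item[(i)] $D^2v=0$ and $|F|\le s$ a.e.\ outside $O$;
\item[(ii)] $\int_O(|F|-s)^2\le\int|h|^2\le\int\sk hF$.
\end{enumerate}
In {\rm(S)}, $v$ is admissible.
\end{lemma}

\begin{proof}
Minimize $\frac12\mathfrak a(v,v)+\int(s|v|-\sk Fv)$. This functional is convex. It is coercive by Poincar\'e's inequality: in (S) because $s$ exceeds the mean of $F$, and in (V) because no nonzero constant satisfies the boundary condition. In (S) we may replace the minimizer $v$ by $|v|$.

The Euler--Lagrange condition reads $h=F-\mu$, where $|\mu|\le s$, and $\mu=sv/|v|$ on $O$. Hence $v$ has the stated regularity. The derivatives of a Sobolev function vanish a.e.\ on its zero set, so (i) follows.

On $O$ we have $|h|\ge\big||F|-s\big|$. Moreover, $\mathfrak a\big(v,v/\sqrt{|v|^2+\e}\big)\ge0$, using \eqref{e:gaff} in (V). Letting $\e\to0$ gives $\int\sk h\mu\ge0$. This proves (ii).
\end{proof}

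\subsection{Integration over the levels}
The next computation goes back to Burkholder \cite{Bu} and to Baernstein and Montgomery-Smith \cite{BM}.

\begin{lemma}\label{l:level}
Let $q>2$ and let $a,k\in L^q(\Omega)$ be nonnegative. Suppose that for each $s>0$ there is a set $O$, containing $\{a>s\}$ up to a null set, with $\int_O(a-s)^2\le\int_Ok^2$. Then $\|a\|_q\le(q-1)\|k\|_q$.
\end{lemma}

\begin{proof}
The function $(a-s)^2-k^2$ is nonnegative where $a+k\le s$ and nonpositive where $a\le s<a+k$. So its integral over $\{a+k>s\}$ is at most its integral over $O$, which is nonpositive. Multiplying by $s^{q-3}$ and integrating in $s$ gives
$$
\int(a+k)^{q-1}\big(a-(q-1)k\big)\le0.
$$
It remains to apply Burkholder's pointwise inequality \cite{Bu},
\[
a^q-(q-1)^qk^q\le q(1-1/q)^{q-1}(a+k)^{q-1}\big(a-(q-1)k\big).\qedhere
\]
\end{proof}

The following estimate is the analogue for convex sets of the theorem in \cite{A+}. It is only a tool here, and we claim no novelty for it.

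\begin{proposition}\label{p:S}
For $q>2$ we have $\|Sg\|_q\le(q-1)\|g\|_q$.
\end{proposition}

\begin{proof}
We may assume that $g$ is smooth. Apply Lemma \ref{l:obst} in setting (V) to $F=Sg$. The operator $S$ is a self-adjoint isometry on $L^2$, and $Sh$ vanishes outside $O$ by \eqref{e:local}. Thus $\|h\|_2^2\le\int\sk{Sh}g\le\|h\|_2\|g\|_{L^2(O)}$. Lemma \ref{l:level} now applies with $a=|F|$ and $k=|g|$.
\end{proof}

\part{Regularity under $p$-ellipticity}

\section{A compensated Calder\'on--Zygmund inequality}

\begin{theorem}\label{t:comp}
Let $p>4$, $E\in\cG\cap L^p$ and $J\in\cG^\perp\cap L^p$. Then
$$
\|E\|_p^2\le\Big(\frac p2-1\Big)\Big(\|E^TE-J^TJ\|_{p/2}+21\,\|E-J\|_p^2\Big).
$$
\end{theorem}

Write $g=E-J$ and $D=E^TE-J^TJ$, so that $E=Pg$. We shall apply the obstacle problem to $|E|^2$. The key point is that the following estimate involves $g$ quadratically, and only on the set where $v>0$.

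\begin{lemma}\label{l:key}
Let $v$ be admissible and $O=\{x\in\overline\Omega:v(x)>0\}$. Then
\begin{equation}\label{e:key}
-\int|E|^2\Delta v\le\|\Delta v\|_2\Big(\|D\|_{L^2(O)}+21\,\|g\|^2_{L^4(O)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: reduction.} Choose a smooth convex $\chi\ge0$ with $\chi=0$ on $[0,1]$ and $\chi'=1$ on $[2,\infty)$. The functions $v_\e=\e\chi(v/\e)$ are admissible and compactly supported in the relatively open set $O$. Also,
$$
|D^2v_\e-D^2v|\le C\big(|D^2v|+|\nabla v|^2/v\big)\mathbf 1_{\{0<v<2\e\}}\quad\text{a.e.}
$$
By Lemma \ref{l:adm}, $\Delta v_\e\to\Delta v$ in $L^2$. So we may keep $O$ fixed and prove \eqref{e:key} for admissible $v$ compactly supported in $O$.

\smallskip
{\it Step 2: the harmonic part.} Put
$$
E_0=P(g\mathbf 1_O),\qquad J_0=E_0-g\mathbf 1_O,\qquad G=E-E_0=P(g\mathbf 1_{\Omega\setminus O}).
$$
Then $E_0\in\cG$ and $J_0\in\cG^\perp$, and on $O$ we have $E=G+E_0$ and $J=G+J_0$. Set $N=\|g\|_{L^4(O)}$. Since $E_0+J_0=S(g\mathbf 1_O)$, Proposition \ref{p:S} gives
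\begin{equation}\label{e:L4}
\|E_0-J_0\|_4=N,\qquad\|E_0+J_0\|_4\le3N,\qquad\|E_0\|_4\le2N.
\end{equation}
We have $G=\nabla H$, where $H$ is harmonic in $O\cap\Omega$ and satisfies the homogeneous boundary condition on $O\cap\partial\Omega$. So $G$ is smooth on $O$, and $\Delta|G|^2=2|\nabla G|^2$ there. On $O\cap\partial\Omega$ we have $\partial_\nu|G|^2=-2B(G,G)\le0$. Green's formula yields
\begin{equation}\label{e:boch}
\int|G|^2\Delta v\ge2\int v|\nabla G|^2.
\end{equation}

\smallskip
{\it Step 3: two test fields.} Let $W=\sum_k\partial_kv\,\partial_kG$. We claim that
\begin{equation}\label{e:test}
G\,D^2v+W\in\cG\qquad\text{and}\qquad G\,\Delta v-G\,D^2v+W\in\cG^\perp.
\end{equation}
The first field is the gradient of $\sum_kG_k\partial_kv\in H^1$. In the Dirichlet case this function vanishes on $\partial\Omega$, since $\nabla v$ is tangent and the rows of $G$ are normal.

Because $\div G=0$, the $j$-th column of the second field is $\sum_k\partial_k(G_j\partial_kv-G_k\partial_jv)$. By antisymmetry this field is divergence free. In the Neumann case, pairing it with a smooth gradient produces no boundary term, since $\partial_\nu v=0$ and $G\nu=0$. This proves \eqref{e:test}.

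\smallskip
{\it Step 4: conclusion.} Consider the quadratic form
$$
Q(E,J)=\int|E|^2\Delta v-\sk{E^TE-J^TJ}{D^2v}.
$$
Expanding it, we get
$$
Q(E,J)=\int|G|^2\Delta v+2\int\Big(\sk{E_0}{G\Delta v-GD^2v}+\sk{J_0}{GD^2v}\Big)+Q(E_0,J_0).
$$
By \eqref{e:test}, the middle term equals $-2\int\sk{E_0+J_0}W$. Since $|W|\le|\nabla v||\nabla G|$, we may use \eqref{e:boch} and complete the square:
$$
Q(E,J)\ge Q(E_0,J_0)-\frac12\int_{\{v>0\}}\frac{|\nabla v|^2}v|E_0+J_0|^2.
$$
By \eqref{e:gram}, \eqref{e:L4} and Lemma \ref{l:adm},
$$
-Q(E,J)\le\big(4+3+\tfrac12\cdot3\cdot9\big)N^2\|\Delta v\|_2\le21N^2\|\Delta v\|_2.
$$
Finally, $|\int\sk D{D^2v}|\le\|D\|_{L^2(O)}\|\Delta v\|_2$, and \eqref{e:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
By density we may assume that $g$, and hence $E$ and $J$, are smooth. Let $F=|E|^2$ and $s>0$. We claim that there is a set $O$, containing $\{F>s\}$ up to a null set, such that
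$$
\|F-s\|_{L^2(O)}\le\|D\|_{L^2(O)}+21\|g\|_{L^4(O)}^2.
$$
If $s$ exceeds the mean of $F$, combine Lemma \ref{l:obst} in setting (S) with Lemma \ref{l:key}. Otherwise take $O=\Omega$ and note that $\|F-s\|_2\le\|F\|_2=\|Pg\|_4^2\le4\|g\|_4^2$.

Thus, for any $0<\e<1$, Lemma \ref{l:level} applies with $q=p/2$, $a=F$ and $k^2=|D|^2/\e+21^2|g|^4/(1-\e)$. By the triangle inequality in $L^{q/2}$,
$$
\|k\|_q^2\le\frac{\|D\|_q^2}\e+\frac{21^2\|g\|_p^4}{1-\e}.
$$
The infimum of the right-hand side over $\e$ is $(\|D\|_q+21\|g\|_p^2)^2$.
\end{proof}

\section{Gradient estimates}\label{s:grad}

\begin{proof}[Proof of Theorem \ref{t:grad}(a)]
By duality we may assume that $p>2$. Write $t=t(\gamma)$ and $\pp=\pp(\gamma)$. First let $\Omega$ be bounded and smooth.

\smallskip
{\it A priori estimate.} Let $\gamma$ be any measurable $\cK_t$-valued function. Suppose that $f$ and $E=T_\gamma f$ both lie in $L^p$, and put $J=\gamma E-f$. We show that $\|E\|_p\le C(p,t)\|f\|_p$.

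Suppose first that $\pp\le2000$. By \eqref{e:K}, $|E-\gamma E|\le k|E+\gamma E|$, where $k^2=(1-t)/(1+t)=1/(\pp-1)$. Furthermore,
$$
\frac1k-1=\frac{\pp-2}{\sqrt{\pp-1}+1}>\frac{\pp-2}{50}\ge p-2,
$$
so $(p-1)k<1$. Proposition \ref{p:S} gives $\|E+J\|_p\le(p-1)\|E-J\|_p$. Hence $\|E+\gamma E\|_p\le C\|f\|_p$, and it remains to note that $|E|\le|E+\gamma E|$.

Suppose now that $\pp>2000$, so that $t>0.999$. The exponent $5$ then satisfies the hypothesis of the theorem. Since we may interpolate with $L^2$ at the end, we can assume that $p\ge5$. By \eqref{e:K}, $t|\eta|\le|\gamma\eta|\le|\eta|/t$ and
\begin{align*}
|E-\gamma E|^2&\le|E|^2-(2-1/t)\Re\sk{\gamma E}E\le2(1-t)|E|^2,\\
|E^TE-(\gamma E)^T(\gamma E)|&\le\|I-\gamma^*\gamma\|\,|E|^2\le(t^{-2}-1)|E|^2\le3(1-t)|E|^2.
\end{align*}
Theorem \ref{t:comp} therefore gives
$$
\|E\|_p^2\le45\Big(\frac p2-1\Big)(1-t)\|E\|_p^2+C_p\big(\|E\|_p\|f\|_p+\|f\|_p^2\big).
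$$
The first coefficient is $45(p-2)/\pp\le0.9$, so that term can be absorbed.

\smallskip
{\it Existence.} The functions $\gamma_s=(1-s)I+s\gamma$, $0\le s\le1$, take values in $\cK_t$. By the a priori estimate, the operators $E\mapsto P(\gamma_sE)$ on $\cG\cap L^p$ are bounded below, uniformly in $s$. For $s=0$ we have the identity, so by the method of continuity all of them are invertible. Thus $T_\gamma f\in L^p$ whenever $f\in L^p$, and the a priori estimate applies.

\smallskip
{\it General convex sets.} Exhaust $\Omega$ by smooth bounded convex sets $\Omega_k$. Solve the problem on $\Omega_k$ and extend the gradients $E_k$ by zero. They are bounded in $L^2$, and $\|E_k\|_p\le C\|f\|_p$. A weak limit $E$ obeys the same bound and satisfies $\gamma E-f\in\cG^\perp$. It remains to see that $E\in\cG$.

In the Dirichlet case this is clear. In the Neumann case, $E=\nabla u$ for some $u\in H^1_{\rm loc}(\Omega)$. Let $\zeta_R$ be a standard cutoff between $B_R$ and $B_{2R}$, and let $u_R$ be the mean of $u$ over the convex set $\Omega\cap B_{2R}$. By Poincar\'e's inequality, the fields $\nabla(\zeta_R(u-u_R))\in\cG$ are bounded in $L^2$. They converge weakly to $E$ as $R\to\infty$.
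\end{proof}

\section{H\"older continuity}\label{s:holder}

Like Koshelev \cite{Ko}, we use a power weight and spherical harmonics. The new feature is that isotropy lets us give different weights to the radial and the tangential directions.

\subsection{An algebraic inequality}
For $\Lambda\ge1$, $\sigma\in\R$ and $U,V\in\C$, define the {\it amplitudes}
\begin{equation}\label{e:amp}
E_r=i\sigma U,\qquad J_r=V,\qquad E_\tau=\sqrt\Lambda\,U,\qquad J_\tau=\frac{\sqrt\delta+i\sigma}{\sqrt\Lambda}\,V.
\end{equation}

\begin{lemma}\label{l:cert}
There exist $\beta>0$ and $c>1$, depending only on $n$, such that with $\kappa=2t_n/(1+\beta)$ the form
$$
\Psi=2\Re\big(c\sk{E_r}{J_r}+\sk{E_\tau}{J_\tau}\big)-\kappa\big(c\beta|E_r|^2+c|J_r|^2+|E_\tau|^2+\beta|J_\tau|^2\big)
$$
is nonpositive on all amplitudes \eqref{e:amp}.
\end{lemma}

\begin{proof}
The first term equals $2\Re[(\sqrt\delta+i(c-1)\sigma)U\overline V]$. Put $\sigma^2=\Lambda s$. As a Hermitian form in $(U,V)$, $\Psi$ has negative diagonal and determinant $F(s)+(\Lambda-1)F_1(s)$, where
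\begin{align*}
F(s)&=\kappa^2(1+c\beta s)\big(c+\beta(\delta+s)\big)-\delta-(c-1)^2s,\\
F_1(s)&=\kappa^2c(1-\beta s)^2+\big[\kappa^2\beta(c+1)^2-(c-1)^2\big]s.
\end{align*}
So it suffices to arrange that $F\ge0$ on $[0,\infty)$ and that
\begin{equation}\label{e:high}
\kappa^2\beta(c+1)^2\ge(c-1)^2.
\end{equation}

{\it The case $3\le n\le6$.} Define $c>1$ by $c-1/c=\delta$. Then $c<7/2$ and $t_n^2=(c-1)/(2c)$. Take $\beta=c(c-1)/(c^2+c+2)$. We find
\begin{align*}
F(1/c)&=4t_n^2c-2(c-1)=0,\\
F'(1/c)&=\kappa^2\beta(1+\beta)(c^2+1)-(c-1)^2=0.
\end{align*}
As $F$ is convex, $F\ge0$. By the second identity, \eqref{e:high} is equivalent to $\beta(c^2+1)\le2c$, that is, to $c^2(c-3)\le c+5$. This holds for $1<c<7/2$.

{\it The case $n=7$.} The number $b$ in \eqref{e:tn} satisfies $b\delta=(1-b)(3+b)$. Take $\beta=b$ and $c=(5+b)/(1+b)$. Then \eqref{e:high} is an equality, and
$$
F(s)=\kappa^2c\,(bs-1+b\delta/2)^2.
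$$

{\it The case $n\ge8$.} Here $\delta=4t_n^2/(1-t_n^2)^2$. Take $\beta=t_n^2$ and $c=(1+3\beta)/(1-\beta)$. Again \eqref{e:high} is an equality, and
$$
F(s)=\kappa^2c\,\beta s\,(\beta s+\beta\delta-2).
$$
Finally, $\beta\delta=(\sqrt{1+\delta}-1)^2\ge2$, since $\delta\ge36/7>2+2\sqrt2$.
\end{proof}

\subsection{A weighted inequality}
For a matrix field $E$ on $\R^n$, let $E_r=Ex/|x|$, and let $E_\tau$ be the restriction of $E$ to $x^\perp$. The formula in Lemma \ref{l:cert} then defines $\Psi(E,J)$ pointwise.

\begin{proposition}\label{p:weight}
If $u,J\in C_c^\infty(\R^n)$ and $\div J=0$, then $\int\Psi(\nabla u,J)|x|^{2-n}dx\le0$.
\end{proposition}

\begin{proof}
We may take $m=1$. Let $Y$ run over an orthonormal basis of spherical harmonics. If $Y$ has degree $\ell$, put $\Lambda=\ell(\ell+n-2)/(n-1)$. With $r=|x|$, expand
$$
u=\sum\frac{U_Y(r)}{\sqrt{n-1}}Y,\qquad rJ_r=\sum V_Y(r)Y,\qquad rJ_\tau=\sum_{\ell\ge1}\frac{Z_Y(r)\,\nabla_SY}{\sqrt{(n-1)\Lambda}}+J'.
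$$
Here $\nabla_S$ is the spherical gradient, and $J'$ is orthogonal to all spherical gradients. The equation $\div J=0$ gives $V_Y=0$ for $\ell=0$, and
$$
rV_Y'+(n-2)V_Y=\sqrt{(n-1)\Lambda}\,Z_Y\qquad\text{for }\ell\ge1.
$$
The term $\ell=0$ and the field $J'$ enter only the negative part of $\Psi$, so we may drop them.

For $\ell\ge1$ we have $\Lambda\ge1$, and $U_Y,V_Y,Z_Y$ are Schwartz functions of $\log r$. Take the Fourier transform in $\log r$, with dual variable $\sigma\sqrt{n-1}$. The coefficients of $r\nabla u$ and $rJ$ then become exactly the amplitudes \eqref{e:amp}. The radial part of the measure $|x|^{2-n}dx$ is $r^2\,dr/r$, so Plancherel's theorem and Lemma \ref{l:cert} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holder}(a)]
We have $t=t(\gamma)>t_n$. Suppose first that $\gamma$ is smooth and $\cK_t$-valued, and that $u$ is a solution near $\overline{B_2}$. Let $\Sigma=B_2\setminus\overline{B_1}$, and let $\zeta\in C_c^\infty(B_2)$ equal $1$ near $\overline{B_1}$.

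The function $\div(\zeta\gamma\nabla u)=\gamma\nabla u\,\nabla\zeta$ lies in $C_c^\infty(\Sigma)$ and has mean zero. Bogovski\u\i's operator gives $Z\in C_c^\infty(\Sigma)$ with this divergence and with $\|Z\|_2\le C\|\nabla u\|_{L^2(\Sigma)}$. Apply Proposition \ref{p:weight} to $\zeta(u-u_\Sigma)$ and $J=\zeta\gamma\nabla u-Z$, where $u_\Sigma$ is the mean of $u$ over $\Sigma$.

On $B_1$ we have $E=\nabla u$, and isotropy gives $J_r=\gamma E_r$ and $J_\tau=\gamma E_\tau$. Using \eqref{e:K} separately for these two parts, we get
$$
\Psi\ge2\Big(1-\frac{t_n}t\Big)\Re\big(c\sk{E_r}{J_r}+\sk{E_\tau}{J_\tau}\big)\ge2(t-t_n)|\nabla u|^2\qquad\text{on }B_1.
$$
By Poincar\'e's inequality, $\int_\Sigma|\Psi|\le C\int_\Sigma|\nabla u|^2$. After scaling, the finite quantity $I(\rho)=\int_{B_\rho}|\nabla u|^2|x|^{2-n}dx$ therefore satisfies
$$
I(\rho)\le C\rho^{2-n}\int_{B_{2\rho}\setminus B_\rho}|\nabla u|^2\le C'\big(I(2\rho)-I(\rho)\big).
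$$
Hence $I(\rho)\le\frac{C'}{C'+1}I(2\rho)$, as in Widman's hole-filling argument. Iterating this, and using the first inequality with $\rho=R/2$, gives \eqref{e:morrey}.

For measurable $\gamma$, the mollifications $\gamma_k$ still take values in $\cK_t$. The solutions $u_k$ for $\gamma_k$ with $u_k-u\in H^1_0(B_R)$ converge to $u$ in $H^1(B_R)$. So \eqref{e:morrey} holds for $u$, and Morrey's lemma gives H\"older continuity.
\end{proof}

\section{Examples}

\subsection{Two-phase conductivities}

\begin{proof}[Proof of Theorem \ref{t:grad}(b)]
Put $t=\Re w$, so that $\pp(\gamma)-2=2t/(1-t)$. Since $T_\gamma^*=T_{\bar\gamma}$ is the complex conjugate of $T_\gamma$, we need only consider $p>2$. We may assume that $0\in\Omega$.

Below we construct solutions $u(x_1,x_2)$ such that, in planar polar coordinates $(r,\varphi)$, the $L^p(d\varphi)$ norms of $\nabla u$, $2\le p\le\infty$, are comparable to $r^{a-1}$ near $0$, with $0<a<1$. Such a solution has a locally bounded stream function $v$, defined by $\gamma\nabla u=\nabla^\perp v:=(\partial_2v,-\partial_1v,0,\dots,0)$. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $0$. Then
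$$
f=\gamma\nabla(\zeta u)-\nabla^\perp(\zeta v)=\gamma u\nabla\zeta-v\nabla^\perp\zeta
$$
is bounded with compact support, and $T_\gamma f=\nabla(\zeta u)$. So $T_\gamma$ is unbounded on $L^p$ when $p-2\ge2a/(1-a)$.

\smallskip
{\it Concentric layers.} Suppose that $|w|^2\ge(1+t)/2$. Let $\gamma$ equal $w$ and $1/w$ alternately on the sets $k\le1/r<k+1$. The function $u=U(r)\cos\varphi$ is a solution for $r>0$ if $X=(U,r\gamma U')$ satisfies, in the variable $s=-\log r$,
$$
\dot X=-MX,\qquad M=\begin{bmatrix}0&1/\gamma\\ \gamma&0\end{bmatrix}.
$$
Let $M_0$ be obtained from $M$ by replacing both off-diagonal entries with $\alpha=(w+1/w)/2$. The matrix $M-M_0$ alternates in sign on the intervals $(\log k,\log(k+1))$, so $K(s)=\int_s^\infty(M-M_0)=O(e^{-s})$.

Substituting $X=(I+K)Z$ gives $\dot Z=(-M_0+O(e^{-s}))Z$. By Levinson's theorem on integrable perturbations \cite{Ea}, there is a solution $X=r^\alpha((1,1)+o(1))$. The resulting $u$ lies in $H^1_{\rm loc}$, and it is a solution across the origin because a point has zero capacity. Here $a=\Re\alpha=t(1+|w|^{-2})/2$.

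If $|w|=1$, then $a=t$, which proves the last assertion of the theorem. In general $a\le t(3+t)/(2+2t)$, whence $a/(1-a)\le\frac32\,t/(1-t)$.

\smallskip
{\it The checkerboard.} Suppose that $|w|^2<(1+t)/2$. We use Kellogg's solution \cite{Ke} with complex contrast. Let $\alpha=\frac4\pi\arctan w$, and set
$$
(\gamma,u)=\begin{cases}
\big(1/w,\ r^\alpha\cos\alpha\varphi\big), & |\varphi|<\pi/4,\\
\big(w,\ w^{-1}r^\alpha\sin\alpha(\pi/2-\varphi)\big), & \pi/4<\varphi<3\pi/4.
\end{cases}
$$
Extend by $\gamma(-x)=\gamma(x)$ and $u(-x)=-u(x)$. Both $u$ and $\gamma\partial_\varphi u$ are continuous across the rays, so $u$ is a solution.

Now $a=\Re\alpha=\frac2\pi\arctan y$, with $y=2t/(1-|w|^2)\le4t/(1-t)$. We have $\arctan y\le\frac\pi2y/\sqrt{1+y^2}$ and $\arctan(1/y)\ge1/\sqrt{1+y^2}$. Therefore
\[
\frac a{1-a}=\frac{\arctan y}{\arctan(1/y)}\le\frac\pi2\,y\le2\pi\frac t{1-t}.\qedhere
\]
\end{proof}

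\subsection{Unbounded solutions}
Our building blocks are homogeneous maps of imaginary degree, in the spirit of De Giorgi \cite{DG} and Frehse \cite{Fr}.

\begin{proof}[Proof of Theorem \ref{t:holder}(b)]
{\it Step 1: building blocks.} Fix $\ell\ge1$ and put $\Lambda=\ell(\ell+n-2)/(n-1)$. Let $Y$ be the vector formed by a real orthonormal basis of spherical harmonics of degree $\ell$, scaled so that $|Y|=1$. Let $e_1=x/r,e_2,\dots,e_n$ be an orthonormal frame, where now $r=|x|$. By the addition theorem, $Y$ and its spherical derivatives $\partial_2Y,\dots,\partial_nY$ are mutually orthogonal, and $|\partial_jY|^2=\Lambda$.

With $\psi=r^{i\sigma\sqrt{n-1}}$, define
$$
u=\frac{U\psi}{\sqrt{n-1}}Y,\qquad Je_1=\frac{V\psi}rY,\qquad Je_j=\frac{(\sqrt\delta+i\sigma)V\psi}{r\Lambda\sqrt{n-1}}\,\partial_jY\quad(j\ge2).
$$
Then $\div J=0$ away from $0$. Since $n\ge3$, this holds on all of $\R^n$, and $u\in H^1_{\rm loc}$. With $E=\nabla u$, define the {\it data} of the pair $(u,J)$ to be
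$$
r^2\big(|E_r|^2,|J_r|^2,\Re\sk{E_r}{J_r};\ |E_\tau|^2,|J_\tau|^2,\Re\sk{E_\tau}{J_\tau}\big).
$$
This vector is constant, and its entries are computed from the amplitudes \eqref{e:amp}. We also allow multiples of the pair $(\log r,0)$, whose data are $(1,0,0;0,0,0)$.

Data add under direct sums. Hence the data of finite direct sums of these blocks form a convex cone $\mathcal C\subset\R^6$. For $y>0$, take $\sigma=\sqrt\Lambda/y$, $U=\sqrt{y/\Lambda}$, $V=i\sqrt y$, and let $\ell\to\infty$. This shows that
$$
d(y):=(1/y,\,y,\,1;\ y,\,1/y,\,-1)\in\overline{\mathcal C}.
$$

\smallskip
{\it Step 2: extremal data.} Write $t=t_n$. We claim that for some $a_1,a_2>0$,
\begin{equation}\label{e:data}
(a_1,a_1,ta_1;\ a_2,a_2,ta_2)\in\overline{\mathcal C}.
\end{equation}
In each case we use one block with $\ell=1$, so that $\Lambda=1$.

If $n\le6$, take $c$ from the proof of Lemma \ref{l:cert} and $\sigma=c^{-1/2}$. Then $i\sigma(\sqrt\delta+i\sigma)=e^{2i\theta}$ with $\cos\theta=t$. The choice $U=1$, $V=i\sigma e^{-i\theta}$ gives $J_r=e^{-i\theta}E_r$ and $J_\tau=e^{i\theta}E_\tau$, which proves \eqref{e:data}.

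If $n\ge8$, take $\sigma=0$, $U=(1+t^2)/(2t)$ and $V=\delta^{-1/2}=(1-t^2)/(2t)$. Adding $\frac{1-t^2}{4t}d(t)$ to its data gives \eqref{e:data} with $a_1=(1-t^2)/(4t^2)$ and $a_2=(1+3t^2)/(4t^2)$.

If $n=7$, so that $b=0.453\ldots$, take $U=1$ and
$$
\sigma^2=\frac{b^2+2b-1}{2b},\qquad V=\frac{\sqrt b\,\big((1+b)\sqrt\delta+4i\sigma\big)}{5-b^2},\qquad\mu=\frac{5-7b-5b^2-b^3}{2\sqrt b\,(5-b^2)}.
$$
Both $\sigma^2$ and $\mu$ are positive. From $b\delta=(1-b)(3+b)$ we get $|V|^2=(b^2+4b-1)/(5-b^2)$. Adding $\mu\,d(\sqrt b)$ to the data of this block gives \eqref{e:data} with
$$
(a_1,a_2)=\frac{(1-b)(3+b)}{2(5-b^2)}\,(1+b,\ 5+b).
$$

\smallskip
{\it Step 3: matching the norms.} Take a finite direct sum whose data are very close to \eqref{e:data}. Add a small block with $\ell=1$ and $\sigma=U=0$, so that $|J_r|>|E_r|$ and $|J_\tau|>|E_\tau|$. Next add a block with $\ell=1$ and $\sigma=V=0$, which increases only $|E_\tau|$. Finally add a nonzero multiple of $(\log r,0)$, which increases only $|E_r|$.

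Choosing the last two blocks suitably, we obtain a pair $(u,J)$ with $u$ unbounded near $0$ and
$$
|E_r|=|J_r|,\qquad|E_\tau|=|J_\tau|.
$$
Its data are as close to \eqref{e:data} as we wish. Since $1-2/p<t_n$, we may assume that for some $t'>1-2/p$,
$$
\Re\sk{E_r}{J_r}\ge t'|E_r|^2,\qquad\Re\sk{E_\tau}{J_\tau}\ge t'|E_\tau|^2.
$$

\smallskip
{\it Step 4: the coefficient.} Fix $x\ne0$. By Step 1, the complex spaces $X_j=\operatorname{span}\{Ee_j,Je_j\}$ are mutually orthogonal, and all tangential directions contribute equally to the data. Hence $|Ee_j|=|Je_j|$ and $c_j:=\Re\sk{Ee_j}{Je_j}/|Ee_j|^2\ge t'$ for every $j$.

On $X_j$ let $\gamma(x)$ be the unitary map sending $Ee_j$ to $Je_j$, chosen with determinant $1$ if $\dim X_j=2$. In either dimension $\gamma+\gamma^*=2c_jI$ on $X_j$. Let $\gamma(x)$ be the identity on the orthogonal complement of these spaces.

With a measurable choice of frames, $\gamma$ is measurable and unitary, and $\lambda(\gamma)\ge t'$. By Lemma \ref{l:alg} it is $p$-elliptic. Finally, $\gamma\nabla u=J$ is divergence free.
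\end{proof}

\part{Roots}

\section{Why isotropy helps}

The two remarks below are informal and are not used in the proofs.

Across an interface, the tangential part of $E=\nabla u$ and the normal part of $J=\gamma\nabla u$ are continuous. If $\gamma$ is unitary and isotropic, then $|Ee|=|Je|$ for every direction $e$. So $|\nabla u|$ does not jump, although $\nabla u$ does. To first order, a change of phase only rotates the gradient. A Neumann series cannot tell this rotation from growth, which is why we apply the obstacle problem to $|E|^2$.

The borderline singularity for continuity is $u=x/|x|$. It has no radial derivative, but it can solve an elliptic system only if there is a radial flux. Isotropy forbids this. A singular solution must therefore also vary in the radial direction, and Lemma \ref{l:cert} computes the cost of doing so.

\part{Applications}

\section{Estimates for the semigroup}

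Let $L$ be the operator on $L^2(\Omega;\C^m)$ associated with the form $\int\sk{\gamma\nabla u}{\nabla v}$ on $\oV$.

\begin{corollary}
Under the assumptions of Theorem \ref{t:grad}(a),
$$
\|\nabla e^{-sL}f\|_p\le Cs^{-1/2}\|f\|_p\qquad(s>0,\ f\in L^2\cap L^p),
$$
where $C$ depends only on $p$, $\lambda(\gamma)$ and $\lambda(\gamma^{-1})$.
\end{corollary}

\begin{proof}
By \cite{CD26}, a $p$-elliptic tensor generates a contractive semigroup on $L^p$ under either boundary condition. By Lemma \ref{l:alg}, $e^{-zL}$ is therefore contractive on $L^p$ for $|\arg z|<t(\gamma)-|1-2/p|$. Cauchy's formula shows that $u=e^{-sL}f$ satisfies $\|u\|_p+s\|Lu\|_p\le C\|f\|_p$.

We now use Agmon's device of adding a variable $y$. The set $\Omega\times(0,\pi\sqrt s)$ is convex. Let $\chi(y)=\sin(y/\sqrt s)$ in the Dirichlet case and $\chi(y)=\cos(y/\sqrt s)$ in the Neumann case. On this set $\nabla(u\chi)=T_\gamma F$, where the only nonzero column of $F$ is the last one, $(sLu+\gamma u)\chi'$. Theorem \ref{t:grad}(a) gives $\|\nabla u\|_p\le Cs^{-1/2}\|sLu+\gamma u\|_p$.
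\end{proof}

\begin{corollary}
Let $\Omega=\R^n$, $n\ge3$, and $\pp(\gamma)>p_n$. Then $e^{-sL}$ has a kernel bounded by $Cs^{-n/2}e^{-c|x-y|^2/s}$ for some $C,c>0$. In particular, the semigroup is bounded on $L^q$ for all $1\le q\le\infty$.
\end{corollary}

\begin{proof}
A theorem of Auscher and Tchamitchian \cite[Chapter 1, Theorem 10]{AT} states that scale-invariant interior H\"older estimates for the solutions of both $Lu=0$ and $L^*u=0$ imply Gaussian kernel bounds. See \cite[Section 3]{BE} for systems. Since $\pp(\gamma^*)=\pp(\gamma)$, Theorem \ref{t:holder}(a) provides both estimates.
\end{proof}

For example, in $\R^3$ every unitary isotropic $3$-elliptic system has Gaussian bounds.

\end{document}
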